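\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\def\V{{\mathcal V}}

\title{Counting nonnegative subsets by pairing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k<n$, and take $n$ real numbers such that any more than $k$ of them have
a negative sum. Alon, Aydinian and Huang proved that at most
$1+\sum_{i=0}^{k-1}\binom{n-1}{i}$ subsets have a nonnegative sum, and refined
this bound according to how many of the numbers are nonnegative. We obtain both
results from one explicit pairing of subsets, in which no pair has two
nonnegative members. We also prove the first bound by a one-paragraph
induction. Neither proof relies on an earlier theorem.
\end{abstract}

\section{Introduction}

For real numbers $x_1,\ldots,x_n$ and a set $S\subseteq[n]=\{1,\ldots,n\}$,
write $x(S)=\sum_{i\in S}x_i$. Call $S$ \emph{nonnegative} if $x(S)\ge0$, and
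\emph{negative} otherwise; the empty set is nonnegative. If $[n]$ is negative,
then pairing each set with its complement shows that at most $2^{n-1}$ sets are
nonnegative. Tsukerman asked for the best bound when all sets with more than
$k$ elements are negative. Alon, Aydinian and Huang \cite{AAH} found the answer.

\begin{theorem}\label{main}
Let $1\le k<n$. If all sets with more than $k$ elements are negative, then at
most $1+\sum_{i=0}^{k-1}\binom{n-1}{i}$ sets are nonnegative.
\end{theorem}

They also proved the following refinement. Their statement has ``exactly $t$''
in place of ``at least $t$''.

\begin{theorem}\label{refined}
Let $1\le t\le k<n$. If all sets with more than $k$ elements are negative, and
at least $t$ of the numbers $x_i$ are nonnegative, then the number of
nonnegative sets is at most
\[
2^{t-1}\left(1+\sum_{i=0}^{k-t}\binom{n-t}{i}\right).
\]
\end{theorem}

In this form Theorem \ref{refined} gives Theorem \ref{main} at once: take
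$t=1$, unless every $x_i$ is negative, in which case only the empty set is
nonnegative. Both bounds are attained by the example from \cite{AAH} that has
one entry $k-t$, a further $t-1$ entries $0$, and $n-t$ entries $-1$.

The uniqueness of the extremal family for $k<n-1$ follows as in \cite{AAH}.
If two of the numbers are nonnegative, then $k\ge2$, and by Pascal's identity
the bound for $t=2$ is smaller than the bound for $t=1$ by
$\binom{n-2}{k-1}-1>0$. So equality in Theorem \ref{main} forces exactly one
$x_i$ to be nonnegative. The nonempty nonnegative sets are then precisely the
sets of size at most $k$ that contain $i$.

The proof of Theorem \ref{refined} in \cite{AAH} derives a weighted Hall
theorem from Hall's theorem and the max-flow min-cut theorem, and checks its
hypothesis by binomial inequalities. A second argument there reduces Theorem
\ref{main}, by compressions, to the Erd\H{o}s--Ko--Rado theorem \cite{EKR}.
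Theorem \ref{refined} can also be deduced from a later result of Frankl and
Wong \cite{FW}, proved by shifting and induction (see Section
\ref{section_remarks}).

We show that the argument by complements extends to every $k$, provided that
each set is complemented only inside a suitable initial segment of $[n]$.
Complementing an initial segment is a known device: Hurlbert and Kamat
\cite{HK} and Frankl \cite{F} used it in injective proofs of intersection
theorems for shifted uniform families. What is specific to the present proof is
the choice of the segment and of the family to be paired.

Section \ref{section_main} contains the whole proof of Theorem \ref{refined},
and hence of Theorem \ref{main}. Section \ref{section_induction} is independent
of it and gives a still shorter argument for Theorem \ref{main} alone. We close
with remarks on related results for set systems.

\section{The main result}\label{section_main}

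\begin{proof}[Proof of Theorem \ref{refined}]
Order the numbers so that $x_1\ge\cdots\ge x_n$; thus $x_1,\ldots,x_t\ge0$. Let
\[
\V=\bigl\{S\subseteq[n]:\ |S\cup[t]|\le k\ \text{ or }\ S\cup[t]=[k+1]\bigr\}.
\]
If $S$ is nonnegative, then so is $S\cup[t]$, and therefore $S\in\V$. Choosing
$S\cap[t]$ and $S\setminus[t]$ separately, we get
\[
|\V|=2^{t}\left(1+\sum_{i=0}^{k-t}\binom{n-t}{i}\right).
\]
So it suffices to split $\V$ into pairs, each containing a negative set.

All subsets of $[k+1]$ lie in $\V$. Pair each with its complement in $[k+1]$.
The two sums add up to $x([k+1])<0$, so one of them is negative.

The remaining members of $\V$ are the sets $S\not\subseteq[k+1]$ with
$|S\cup[t]|\le k$. For such a set, let $j$ be the largest index with
$|S\cup[j]|\le k$, so that $t\le j\le k$. Pair $S$ with the symmetric difference
\[
S^*=S\mathbin{\triangle}[j].
\]
Since $S^*\cup[i]=S\cup[i]$ for all $i\ge j$, the set $S^*$ is also a remaining
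member of $\V$, with the same index $j$. Hence $S^{**}=S\ne S^*$, and this is
indeed a pairing.

Suppose that $S$ is nonnegative. By the maximality of $j$, we have
$j+1\notin S$, and $S\cup[j+1]$ has more than $k$ elements, so it is negative.
Thus one of $x_1,\ldots,x_{j+1}$ is negative, and the ordering gives
$x_i\le x_{j+1}<0$ for all $i>j$. As $S\setminus[j]$ is nonempty, it follows
that $x(S\setminus[j])\le x_{j+1}$. Therefore
\begin{align*}
x(S)+x(S^*)&=x(S\cup[j])+x(S\setminus[j])\\
&\le x(S\cup[j])+x_{j+1}=x(S\cup[j+1])<0,
\end{align*}
and $S^*$ is negative.
\end{proof}

\noindent\textbf{Example.} For $n=5$, $k=3$ and $t=1$, the bound is $12$. The
pairs are the eight complementary pairs in $[4]$, together with
\[
\{5\}\leftrightarrow\{1,2,5\},\quad \{1,5\}\leftrightarrow\{2,5\},\quad
\{3,5\}\leftrightarrow\{1,3,5\},\quad \{4,5\}\leftrightarrow\{1,4,5\}.
\]

\section{An inductive proof of Theorem \ref{main}}\label{section_induction}

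Theorem \ref{main} can be proved by induction once the threshold $0$ is allowed
to increase. We split the sets according to whether they contain $n$, as in the
original proof of the Erd\H{o}s--Ko--Rado theorem \cite{EKR}, but no shifting is
needed.

\begin{theorem}\label{threshold}
Let $0\le k<n$ and $c\ge0$. If $x(S)<c$ whenever $|S|>k$, then at most
$\sum_{i=0}^{k-1}\binom{n-1}{i}$ nonempty sets $S$ satisfy $x(S)\ge c$.
\end{theorem}

\begin{proof}
Call a nonempty set with sum at least $c$ \emph{good}, and use induction on
$n$. If $k=0$, no set is good. If $k=n-1$, then $x([n])<c\le2c$, so each
complementary pair contains at most one good set. The pair $\emptyset,[n]$
contains none, which gives the required bound $2^{n-1}-1$. Now let
$1\le k\le n-2$. If no $x_i$ is negative, then every sum is at most $x([n])<c$
and no set is good. So we may assume that $x_n<0$. The induction hypothesis for
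$(n-1,k,c)$ allows at most $\sum_{i=0}^{k-1}\binom{n-2}{i}$ good subsets of
$[n-1]$. Every other good set is $T\cup\{n\}$ with $T\subseteq[n-1]$ and
$x(T)\ge c-x_n>0$, so $T$ is nonempty. All subsets of $[n-1]$ with more than
$k-1$ elements have sum less than $c-x_n$, so the induction hypothesis for
$(n-1,k-1,c-x_n)$ allows at most $\sum_{i=0}^{k-2}\binom{n-2}{i}$ such sets $T$.
Adding the two bounds and applying Pascal's identity completes the proof.
\end{proof}

Taking $c=0$ and adding the empty set gives Theorem \ref{main}.

\section{Concluding remarks}\label{section_remarks}

Frankl and Wong \cite{FW} proved the following. Let $0<r<m$, and let
$\mathcal A,\mathcal B$ be nonempty families of subsets of an $m$-element set,
with $|A\cup B|\le r$ for all $A\in\mathcal A$ and $B\in\mathcal B$. Then
$|\mathcal A|+|\mathcal B|\le1+\sum_{i=0}^{r}\binom mi$. To see the connection
with Theorem \ref{refined}, suppose that the nonnegative numbers are exactly
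$x_1,\ldots,x_t$, where $t<k$. For $P\subseteq[t]$, consider the family of sets
$T\subseteq[n]\setminus[t]$ with $x(P\cup T)\ge0$. The families belonging to $P$
and to $[t]\setminus P$ satisfy the hypothesis with $m=n-t$ and $r=k-t$, and
summing over the $2^{t-1}$ complementary pairs gives the bound.

That route, like the two in \cite{AAH}, passes through a theorem on general set
systems. The proofs given here save this step by working with the numbers
themselves, and they do not reprove those auxiliary theorems. In particular, $S$
and $S^*$ are not disjoint, so our pairing does not answer the question in
\cite{AAH} about an explicit perfect matching between disjoint sets.

\end{document}
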